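\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\singsupp}{\operatorname{sing\,supp}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sinc}{\operatorname{sinc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The conditions ($\Omega$) and (P$\Omega$) for convolution operators]{The conditions ($\Omega$) and (P$\Omega$) for kernels of convolution operators: equivalence, independence, and the convex case}
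\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere and Kalmes proved that, for a convolution operator which is surjective on distributions, the smooth kernel satisfies ($\Omega$) if and only if the distributional kernel satisfies (P$\Omega$). We determine the role of the surjectivity hypothesis in this theorem. We show that:
\begin{itemize}
\item[$(i)$] The equivalence only requires a Runge type approximation property. Thus it holds whenever the operator is surjective on smooth functions, and it holds on convex sets for every convolution operator, invertible or not. Moreover, surjectivity on smooth functions and ($\Omega$) together imply surjectivity on distributions.
\item[$(ii)$] Without any hypothesis both implications fail, already for $\partial/\partial x_1$ on open subsets of the plane.
\item[$(iii)$] For an invertible convolution operator on a convex set, each of ($\Omega$) and (P$\Omega$) is equivalent to surjectivity on distributions, and to an explicit lower bound for the Fourier transform in the normal directions of the set.
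\end{itemize}
The last result solves both parts of a problem of Debrouwere and Kalmes.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two linear topological invariants of spaces of zero solutions of convolution equations: the condition ($\Omega$) for Fr\'echet spaces and the condition (P$\Omega$) for (PLS)-spaces. Let $0\neq\mu\in\E'(\R^d)$ and let $X_1,X_2\subseteq\R^d$ be non-empty open sets with
\begin{equation}\label{sets}
X_2-\supp\mu\subseteq X_1 .
\end{equation}
We write $S_\mu f=\mu\ast f$ and denote by $\E_\mu(X_1,X_2)$ and $\D'_\mu(X_1,X_2)$ the kernels of
\begin{equation}\label{map-E}
S_\mu:\E(X_1)\to\E(X_2)
\end{equation}
and
\begin{equation}\label{map-D}
S_\mu:\D'(X_1)\to\D'(X_2).
\end{equation}
For an open convex set $X$ we put $X_\mu=\{x\in\R^d\,|\,x-\supp\mu\subseteq X\}$, and we always assume that $X_\mu\neq\emptyset$. We shall be concerned with the following question.

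\begin{question}\label{question}\mbox{}
\begin{itemize}
\item[$(i)$] When is ($\Omega$) for $\E_\mu(X_1,X_2)$ equivalent to (P$\Omega$) for $\D'_\mu(X_1,X_2)$?
\item[$(ii)$] For which $\mu$ and which open convex sets $X$ do these conditions hold for the pair $(X,X_\mu)$?
\end{itemize}
\end{question}

Both invariants govern the solvability of equations depending on a parameter. If \eqref{map-E} is surjective, then by the work of Vogt \cite{Vogt83,Vogt87} it remains surjective on $\D'(\R)$-valued smooth functions precisely when its kernel satisfies ($\Omega$). Bonet and Doma\'nski \cite{BD} proved the corresponding statement for \eqref{map-D}, $\D'(\R)$-valued distributions, and (P$\Omega$).

For differential operators, ($\Omega$) and (P$\Omega$) hold on convex sets \cite{Petzsche,BD,DK} and, in the elliptic case, on all open sets \cite{Vogt83}. Recently, Cia\'s and Kalmes \cite{CK} established ($\Omega$) for all surjective semi-elliptic operators. On the other hand, both conditions may fail for a surjective hypoelliptic operator \cite{Kalmes}.

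The best answer to Question \ref{question}$(i)$ known to us is the main theorem of Debrouwere and Kalmes \cite[Theorem 1.2]{DK}: (P$\Omega$) implies ($\Omega$) if \eqref{map-E} is surjective, and ($\Omega$) implies (P$\Omega$) under the strictly stronger hypothesis that \eqref{map-D} is surjective. The latter hypothesis also appears in their subsequent paper \cite{DK2}, where the characterizations of the two invariants by shifted fundamental solutions are compared. Concerning Question \ref{question}$(ii)$, both conditions are known to hold if $X=\R^d$ and $\mu$ is invertible \cite{BD,DK}, and for all convex $X$ if $\mu$ belongs to the class $\mathscr R$ of Berenstein and Dostal \cite[Theorem 4.9]{DK}. The case of a general invertible $\mu$ was left open in \cite[Problem 4.11]{DK}.

Our first result shows that surjectivity may be replaced by approximation. We say that $(X_1,X_2)$ has the \emph{$\mu$-Runge property} if for every compact $K\subseteq X_1$ and $N\in\N$ there is a compact $L\subseteq X_2$ such that each $f\in\E(X_1)$ with $\mu\ast f=0$ on $L$ can be approximated by elements of $\E_\mu(X_1,X_2)$, uniformly on $K$ together with the derivatives of order at most $N$.

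\begin{theorem}\label{main}
Let $\mu$, $X_1$, $X_2$ satisfy \eqref{sets}.
\begin{itemize}
\item[$(i)$] Suppose that $(X_1,X_2)$ has the $\mu$-Runge property. Then $\E_\mu(X_1,X_2)$ satisfies ($\Omega$) if and only if $\D'_\mu(X_1,X_2)$ satisfies (P$\Omega$). This applies whenever \eqref{map-E} is surjective. For arbitrary $\mu$, it also applies to $(X,X_\mu)$ with $X$ convex.
\item[$(ii)$] Without further hypotheses, the following statements are equivalent:
\begin{itemize}
\item[$(a)$] The map \eqref{map-E} is surjective and its kernel satisfies ($\Omega$).
\item[$(b)$] The map \eqref{map-D} is surjective and its kernel satisfies (P$\Omega$).
\item[$(c)$] $S_{\mu\otimes\delta}:\D'(X_1\times\R)\to\D'(X_2\times\R)$ is surjective.
\end{itemize}
\end{itemize}
\end{theorem}

The new implication in $(ii)$ is $(a)\Rightarrow(b)$, which turns the hypothesis of \cite[Theorem 1.2$(ii)$]{DK} into a conclusion. It follows that $S_\mu$ is surjective on $\D'(\R)$-valued smooth functions if and only if it is surjective on $\D'(\R)$-valued distributions. This is an unconditional counterpart of the theorem of Meise, Taylor and Vogt \cite{MTV} on right inverses.

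One may ask whether Theorem \ref{main}$(i)$ needs any hypothesis at all. It does, in both directions. For $\mu=P(D)\delta$ and $X_1=X_2=X$ we denote the two kernels by $\E_P(X)$ and $\D'_P(X)$.

\begin{theorem}\label{independent}
Let $P(D)=\partial/\partial x_1$ in $\R^2$.
\begin{itemize}
\item[$(i)$] There is an open set $X\subseteq\R^2$ such that $\D'_P(X)$ satisfies (P$\Omega$) but $\E_P(X)$ does not satisfy ($\Omega$).
\item[$(ii)$] There is an open set $X\subseteq\R^2$ such that $\E_P(X)$ satisfies ($\Omega$) but $\D'_P(X)$ does not satisfy (P$\Omega$).
\end{itemize}
\end{theorem}

Finally, we answer Question \ref{question}$(ii)$ for all invertible $\mu$. Let $H_\mu$ be the supporting function of $\supp\mu$. Given a unit vector $\eta\in\R^d$, we call $\mu$ \emph{invertible in the direction $\eta$} if
\begin{equation}\label{direction}
\begin{gathered}
\forall\varepsilon>0\ \exists A>0\ \forall\xi\in\R^d,\ t\geq A\log(2+|\xi|)\ \exists z\in\C^d,\ |z|\leq\varepsilon t\,:\\
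|\widehat\mu(\xi+it\eta+z)|\geq e^{t(H_\mu(\eta)-\varepsilon)} .
\end{gathered}
\end{equation}
A boundary point of an open convex set is \emph{regular} if it lies on exactly one supporting hyperplane.

\begin{theorem}\label{convex}
Let $\mu\in\E'(\R^d)$ be invertible and let $X\subseteq\R^d$ be open and convex. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\E_\mu(X,X_\mu)$ satisfies ($\Omega$).
\item[$(ii)$] $\D'_\mu(X,X_\mu)$ satisfies (P$\Omega$).
\item[$(iii)$] $S_\mu:\D'(X)\to\D'(X_\mu)$ is surjective.
\item[$(iv)$] $\mu$ is invertible in the direction of the inner unit normal at every regular boundary point of $X_\mu$.
\end{itemize}
\end{theorem}

Problem 4.11 of \cite{DK} asks whether $(iii)$ implies $(ii)$, and whether $(i)$ always holds. The first answer is thus positive. The second one is negative: for spherical means in dimension $d\geq2$, $(i)$ fails on every convex set $X\neq\R^d$ (Example \ref{examples}). By \cite{Kalmes}, convexity cannot be omitted from $(iii)\Rightarrow(i)$. Neither can invertibility be omitted from the theorem: without it, ($\Omega$) may hold or fail even for $X=\R$ (Proposition \ref{noninv}).

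After the preliminary Section \ref{sect-prelim}, the three theorems are proved in Sections \ref{sect-main}, \ref{sect-indep} and \ref{sect-convex}, respectively.

\section{Preliminaries}\label{sect-prelim}

We collect here the results that will be quoted later on. The setting is the one of \cite{DK}, and unexplained notation is as in \cite{H1,H2,MV,W}. The absolutely convex neighborhoods of $0$ and the absolutely convex bounded subsets of a locally convex space $Z$ are denoted by $\mathscr U_0(Z)$ and $\mathscr B(Z)$. The value of a constant $C$ may change from line to line.

\subsection{The conditions ($\Omega$) and (P$\Omega$)}
A Fr\'echet space $Z$ satisfies ($\Omega$) if
\[
\begin{gathered}
\forall U\in\mathscr U_0(Z)\ \exists V\in\mathscr U_0(Z)\ \forall W\in\mathscr U_0(Z)\ \exists C,s>0\ \forall\varepsilon\in(0,1):\\
V\subseteq\varepsilon U+C\varepsilon^{-s}W .
\end{gathered}
\]
Let $\mathcal Z=(Z_n)_{n}$ be a projective spectrum. We suppress the spectral maps, so the inclusions below are to be read in $Z_n$. A spectrum of Fr\'echet spaces is said to satisfy ($\Omega$) if
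\[
\begin{gathered}
\forall n,\,U\in\mathscr U_0(Z_n)\ \exists m\geq n,\,V\in\mathscr U_0(Z_m)\ \forall k\geq m,\,W\in\mathscr U_0(Z_k)\\
\exists C,s>0\ \forall\varepsilon\in(0,1):\quad V\subseteq\varepsilon U+C\varepsilon^{-s}W ,
\end{gathered}
\]
and a spectrum of (DFS)-spaces is said to satisfy (P$\Omega$) if
\[
\begin{gathered}
\forall n\ \exists m\geq n\ \forall k\geq m\ \exists B\in\mathscr B(Z_n)\ \forall B'\in\mathscr B(Z_m)\ \exists B''\in\mathscr B(Z_k)\\
\exists C,s>0\ \forall\varepsilon\in(0,1):\quad B'\subseteq\varepsilon B+C\varepsilon^{-s}B'' .
\end{gathered}
\]
The spectrum is \emph{strongly reduced} if for each $n$ there is $m\geq n$ such that the image of $Z_m$ in $Z_n$ lies in the closure of the image of $\Proj\mathcal Z$. A (PLS)-space satisfies (P$\Omega$) if one, equivalently every, strongly reduced spectrum of (DFS)-spaces representing it does \cite[Section 2.3]{DK}. We need three facts about the derived projective limit $\Proj^1$.

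\begin{proposition}\label{facts}\mbox{}
\begin{itemize}
\item[$(i)$] \cite[Theorem 3.2.8]{W} A spectrum $\mathcal Z$ of Fr\'echet spaces has $\Proj^1\mathcal Z=0$ if and only if for all $n$ and $U\in\mathscr U_0(Z_n)$ there is $m\geq n$ with $Z_m\subseteq\Proj\mathcal Z+U$.
\item[$(ii)$] \cite[Lemma 2.4]{DK} A spectrum $\mathcal Z$ of Fr\'echet spaces satisfies ($\Omega$) if and only if $\Proj^1\mathcal Z=0$ and $\Proj\mathcal Z$ satisfies ($\Omega$).
\item[$(iii)$] \cite[Theorems 3.2.18 and 3.2.9]{W} For a spectrum $\mathcal Z$ of (DFS)-spaces, (P$\Omega$) implies $\Proj^1\mathcal Z=0$, which in turn implies that $\mathcal Z$ is strongly reduced.
\end{itemize}
\end{proposition}

\subsection{Convolution operators}\label{sub-conv}
We use the Fourier transform $\widehat\mu(\zeta)=\langle\mu(x),e^{-ix\cdot\zeta}\rangle$, so that $|\widehat\mu(\zeta)|\leq C(1+|\zeta|)^Ne^{H_\mu(\operatorname{Im}\zeta)}$ for some $C,N$. The distribution $\mu$ is \emph{invertible} if there is $A>0$ such that for each $\xi\in\R^d$ some $\zeta\in\C^d$ satisfies $|\zeta-\xi|\leq A\log(2+|\xi|)$ and $|\widehat\mu(\zeta)|\geq(2+|\xi|)^{-A}$.

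Set $\check\mu(x)=\mu(-x)$. The pair $(X_1,X_2)$ is \emph{$\mu$-convex for supports} if for every compact $K_1\subseteq X_1$ there is a compact $K_2\subseteq X_2$ such that $v\in\E'(X_2)$ and $\supp\check\mu\ast v\subseteq K_1$ imply $\supp v\subseteq K_2$. Replacing supports by singular supports, one obtains \emph{$\mu$-convexity for singular supports}. The following results of Ehrenpreis and H\"ormander can be found in \cite[Section 16.5]{H2}; see also \cite[Sections 2.4 and 4.3]{DK}.
\begin{itemize}
\item The map \eqref{map-E} is surjective if and only if $\mu$ is invertible and $(X_1,X_2)$ is $\mu$-convex for supports.
\item The map \eqref{map-D} is surjective if and only if $(X_1,X_2)$ is $\mu$-convex for supports and for singular supports.
\item If $X$ is convex, then $(X,X_\mu)$ is $\mu$-convex for supports.
\item If $\mu$ is invertible, then $(\R^d,\R^d)$ is $\mu$-convex for singular supports.
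\end{itemize}
We also use H\"ormander's approximation theorem, in which $\mu$ need not be invertible.

\begin{theorem}\label{approx}\cite{H68}, \cite[Section 16.4]{H2}
Let $X$ be open and convex. The exponential polynomials $f$ with $\mu\ast f=0$ span a dense subspace of $\E_\mu(X,X_\mu)$.
\end{theorem}

\subsection{Projective spectra of zero solutions}
For $i=1,2$ choose an exhaustion $(X_{i,n})_{n\in\N}$ of $X_i$ by relatively compact open sets such that $K_{i,n}=\overline{X_{i,n}}\subseteq X_{i,n+1}$ and $X_{2,n}-\supp\mu\subseteq X_{1,n}$. Let $\E(K_{i,n})$ be the space of smooth functions on $X_{i,n}$ all of whose derivatives extend continuously to $K_{i,n}$, and let $\D'(K_{i,n})$ be the strong dual of $\D(K_{i,n})$. We define
\begin{align*}
E_n&=\{f\in\E(K_{1,n})\,|\,\mu\ast f=0\text{ in }\E(K_{2,n})\},\\
D_n&=\{f\in\D'(K_{1,n})\,|\,\mu\ast f=0\text{ in }\D'(K_{2,n})\}.
\end{align*}
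With the restriction maps, $\mathcal E=(E_n)_n$ is a spectrum of Fr\'echet spaces with limit $\E_\mu(X_1,X_2)$, and $\mathcal D=(D_n)_n$ is a spectrum of (DFS)-spaces with limit $\D'_\mu(X_1,X_2)$. Put
\[
\|f\|_{n,N}=\max_{x\in K_{1,n},\,|\alpha|\leq N}|f^{(\alpha)}(x)|,\qquad
\|f\|^*_{n,N}=\sup_{\varphi\in\D(K_{1,n}),\,\|\varphi\|_{n,N}\leq1}|\langle f,\varphi\rangle| ,
\]
and let $U_{n,N}\subseteq E_n$ and $B_{n,N}\subseteq D_n$ be the corresponding closed unit balls. Their multiples form fundamental systems of $\mathscr U_0(E_n)$ and $\mathscr B(D_n)$.

\begin{lemma}\label{surj}\cite[Lemma 3.1]{DK}
The map \eqref{map-E} is surjective if and only if $\mu$ is invertible and $\Proj^1\mathcal E=0$. The map \eqref{map-D} is surjective if and only if $\mu$ is invertible and $\Proj^1\mathcal D=0$.
\end{lemma}

\section{Equivalence of ($\Omega$) and (P$\Omega$) under the Runge property}\label{sect-main}

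In this section we prove Theorem \ref{main}. We first express the Runge property in terms of the two spectra.

\begin{lemma}\label{runge}\mbox{}
\begin{itemize}
\item[$(i)$] $(X_1,X_2)$ has the $\mu$-Runge property if and only if $\Proj^1\mathcal E=0$. In this case $\mathcal D$ is strongly reduced.
\item[$(ii)$] The $\mu$-Runge property holds if \eqref{map-E} is surjective. It holds for $(X,X_\mu)$ if $X$ is convex.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Every element of $E_{m+1}$ agrees near $K_{1,m}$ with a function in $\E(X_1)$. Hence the equivalence is a restatement of Proposition \ref{facts}$(i)$. For the second assertion we argue as in \cite{DK}. Given $n$, choose $m\geq n$ such that all elements of $E_m$ are uniform limits on $K_{1,n}$ of elements of $\E_\mu(X_1,X_2)$. Each $f\in D_{m+1}$ is the limit in $D_n$ of its regularizations, and these belong to $E_m$. Thus $f$ lies in the closure of $\E_\mu(X_1,X_2)$ in $D_n$.

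$(ii)$ The first assertion follows from $(i)$ and Lemma \ref{surj}. Let $X$ be convex and $K\subseteq X$ compact. Choose an open convex set $X'\supseteq K$, relatively compact in $X$, with $X'_\mu\neq\emptyset$. Then $L=\overline{X'_\mu}$ is a compact subset of $X_\mu$. If $f\in\E(X)$ and $\mu\ast f=0$ on $L$, then Theorem \ref{approx} shows that $f$ is a limit in $\E(X')$ of zero solutions defined on $\R^d$.
\end{proof}

The main point is that, for the spectra, no hypothesis is needed.

\begin{proposition}\label{spectra}
The spectrum $\mathcal E$ satisfies ($\Omega$) if and only if the spectrum $\mathcal D$ satisfies (P$\Omega$).
\end{proposition}

The ``if'' part is the regularization argument of \cite{DK}. In the other direction, a single regularization leaves a remainder of uncontrolled order, and this is where the surjectivity of \eqref{map-D} enters in \cite{DK}. We shall instead apply ($\Omega$) to every dyadic piece of a distribution, using a reproducing formula of Calder\'on type with compactly supported kernels (cf.\ Rychkov \cite{Rychkov}).

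\begin{proof}
Once $k$ is given, we fix $r>0$ such that $K_{i,l}+\overline B(0,2r)\subseteq X_{i,l+1}$ for $i=1,2$ and $l\leq k$. For such $l$, convolution with $\phi\in\D(B(0,r))$ maps $D_{l+1}$, and hence $E_{l+1}$, into $E_l$, and
\begin{equation}\label{conv-est}
\|f\ast\phi\|_{l,N}\leq\|f\|^*_{l+1,M}\|\phi\|_{C^{M+N}} .
\end{equation}

Suppose that $\mathcal E$ satisfies ($\Omega$) and let $n\in\N$. There are $m_0\geq n+1$ and $M_0\in\N$ such that for every $k\geq m_0$ there are $C,s>0$ with
\begin{equation}\label{omega-used}
U_{m_0,M_0}\subseteq\beta U_{n+1,0}+C\beta^{-s}U_{k+1,0},\qquad\beta\in(0,1).
\end{equation}
Set $m=m_0+1$, and let $k\geq m$ and $M\in\N$ be arbitrary. With $s$ as in \eqref{omega-used}, put
\[
a=d+M+M_0,\qquad b=a+s(a+1),
\]
and fix an integer $L>b$. We claim that
\begin{equation}\label{claim}
B_{m,M}\subseteq C\varepsilon B_{n,0}+C\varepsilon^{-s}B_{k,L},\qquad\varepsilon\in(0,1).
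\end{equation}
After rescaling $\varepsilon$, this gives (P$\Omega$) for $\mathcal D$.

Choose $\chi\in\D(B(0,r))$ with $\int\chi=1$ and $\int x^\alpha\chi(x)\,dx=0$ for $0<|\alpha|<L$. Set $\chi_{-1}=0$ and, for $j\geq0$,
\[
\chi_j=2^{jd}\chi(2^j\,\cdot\,),\qquad\phi_j=\chi_j+\chi_{j-1},\qquad\psi_j=\chi_j-\chi_{j-1}.
\]
Then
\begin{equation}\label{calderon}
\sum_{j=0}^J\phi_j\ast\psi_j=\chi_J\ast\chi_J\longrightarrow\delta,\qquad J\to\infty .
\end{equation}
The $\psi_j$ are bounded in $L^1$, and for $j\geq1$ their moments of order less than $L$ vanish. By Taylor's formula,
\begin{equation}\label{moments}
\sup|\check\psi_j\ast\varphi|\leq C2^{-jL}\|\varphi\|_{C^L},\qquad\varphi\in\D(\R^d),\ j\geq0 .
\end{equation}

Let $f\in B_{m,M}$ and $\varepsilon\in(0,1)$. By \eqref{conv-est} we have $f\ast\phi_j\in C2^{ja}U_{m_0,M_0}$. We apply \eqref{omega-used} with $\beta=\varepsilon2^{-j(a+1)}$ and obtain $g_j\in E_{n+1}$ and $h_j\in E_{k+1}$ such that $f\ast\phi_j=g_j+h_j$ on $K_{1,n+1}$ and
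\[
\|g_j\|_{n+1,0}\leq C\varepsilon2^{-j},\qquad\|h_j\|_{k+1,0}\leq C\varepsilon^{-s}2^{jb}.
\]
In view of \eqref{moments},
\[
\|g_j\ast\psi_j\|_{n,0}\leq C\varepsilon2^{-j},\qquad\|h_j\ast\psi_j\|^*_{k,L}\leq C\varepsilon^{-s}2^{j(b-L)} .
\]
Therefore the series $g=\sum_jg_j\ast\psi_j$ and $h=\sum_jh_j\ast\psi_j$ converge in $D_n$ and $D_k$, with $g\in C\varepsilon B_{n,0}$ and $h\in C\varepsilon^{-s}B_{k,L}$. By \eqref{calderon}, $f=g+h$ in $D_n$. This proves \eqref{claim}.

Conversely, suppose that $\mathcal D$ satisfies (P$\Omega$). Let $n,N_0\in\N$ and choose $m\geq n+1$ according to (P$\Omega$) for $n+1$. Let $k\geq m$ and $L_0\in\N$. There are $N,L,s$ such that, for each $\beta\in(0,1)$, every $f\in U_{m,N_0+1}$ can be written in $D_{n+1}$ as $f=g+h$ with $g\in C\beta B_{n+1,N}$ and $h\in C\beta^{-s}B_{k+1,L}$. Let $\varrho\in\D(B(0,r))$ have integral $1$ and put $\varrho_\varepsilon=\varepsilon^{-d}\varrho(\cdot/\varepsilon)$ for $\varepsilon\in(0,1)$. The mean value theorem and \eqref{conv-est} give
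\begin{gather*}
\|f-f\ast\varrho_\varepsilon\|_{n,N_0}\leq C\varepsilon,\qquad
\|g\ast\varrho_\varepsilon\|_{n,N_0}\leq C\beta\varepsilon^{-d-N-N_0},\\
\|h\ast\varrho_\varepsilon\|_{k,L_0}\leq C\beta^{-s}\varepsilon^{-d-L-L_0}.
\end{gather*}
With $\beta=\varepsilon^{d+N+N_0+1}$ we find $U_{m,N_0+1}\subseteq C\varepsilon U_{n,N_0}+C\varepsilon^{-s'}U_{k,L_0}$ for some $s'>0$. Hence $\mathcal E$ satisfies ($\Omega$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ By Lemma \ref{runge}$(i)$, $\Proj^1\mathcal E=0$ and $\mathcal D$ is strongly reduced. So $\E_\mu(X_1,X_2)$ satisfies ($\Omega$) if and only if $\mathcal E$ does (Proposition \ref{facts}$(ii)$), and $\D'_\mu(X_1,X_2)$ satisfies (P$\Omega$) if and only if $\mathcal D$ does. Now apply Proposition \ref{spectra}. The remaining assertions are Lemma \ref{runge}$(ii)$.

$(ii)$ By Lemma \ref{surj} and Proposition \ref{facts}, $(a)$ means that $\mu$ is invertible and $\mathcal E$ satisfies ($\Omega$), while $(b)$ means that $\mu$ is invertible and $\mathcal D$ satisfies (P$\Omega$). Thus $(a)\Leftrightarrow(b)$ by Proposition \ref{spectra}. If \eqref{map-D} is surjective, then $(b)\Leftrightarrow(c)$ is due to Bonet and Doma\'nski \cite[Proposition 8.3]{BD}; see \cite[Theorem 4.1]{DK}. Finally, $(c)$ implies that \eqref{map-D} is surjective: given $g\in\D'(X_2)$, solve $S_{\mu\otimes\delta}F=g\otimes1$ and apply $F$, in the last variable, to a test function with integral $1$.
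\end{proof}

\begin{remark}
The equation enters the proof of Proposition \ref{spectra} only through the fact that convolution with a test function of small support preserves local zero solutions. The proposition therefore holds, with the same proof, for systems of convolution equations.
\end{remark}

\section{Independence of ($\Omega$) and (P$\Omega$) for general open sets}\label{sect-indep}

This section is devoted to Theorem \ref{independent}. Both examples rest on a pair of sets that approach each other faster than any power, as in the classical examples of sets which are not regularly situated in the sense of {\L}ojasiewicz (see \cite[Chapter I]{Malgrange}).

For open sets $W_-,W_+\subseteq(0,\infty)$ we consider the open set
\[
X=\R^2\setminus\big(\{(-t,t)\,|\,t\in[0,\infty)\setminus W_-\}\cup\{(t,t)\,|\,t\in[0,\infty)\setminus W_+\}\big).
\]
On an open set whose horizontal sections are intervals, the solutions of $\partial f/\partial x_1=0$ are the functions, or distributions, of $x_2$ alone. The set $X$ is covered by six such sets, namely
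\[
\{x_1<-\max(x_2,0)\},\qquad\{|x_1|<x_2\},\qquad\{x_1>\max(x_2,0)\},
\]
the half-plane $\{x_2<0\}$, and the two sets $\{x_2\in W_\pm,\ \pm x_1>-x_2\}$. Let $\mathscr F=\E$ or $\mathscr F=\D'$. Restriction to the first three sets identifies $\mathscr F_P(X)$ topologically with the space of all triples
\[
f=(f_-,f_0,f_+)\in\mathscr F(\R)\times\mathscr F((0,\infty))\times\mathscr F(\R)
\]
such that
\begin{equation}\label{matching}
f_-=f_+\text{ on }(-\infty,0),\qquad f_0=f_-\text{ on }W_-,\qquad f_0=f_+\text{ on }W_+ .
\end{equation}
The topology of $\E_P(X)$ is given by the seminorms
\[
\|f\|_n=\max\{\|f_-\|_{C^n[-n,n]},\|f_0\|_{C^n[2^{-n},n]},\|f_+\|_{C^n[-n,n]}\},\qquad n\geq1 .
\]
Let $Z_n$ be the closure of the image of $\D'_P(X)$ in
\[
\D'([-n,n])\times\D'([2^{-n},n])\times\D'([-n,n]).
\]
Then $(Z_n)_{n\geq1}$ is a strongly reduced spectrum of (DFS)-spaces with limit $\D'_P(X)$. The elements of $Z_n$ satisfy \eqref{matching} in the interior of the respective intervals.

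For $j\geq1$ and $l\geq j+2$ we set
\[
\rho_l=2^{-l^2},\qquad p_{j,l}=2^{-j}+2^{-l},\qquad q_{j,l}=p_{j,l}+\rho_l ,
\]
and we let $I_{j,l}$ be the open interval with center $p_{j,l}$ and radius $2^{-l-2}$. These intervals are pairwise disjoint, $I_{j,l}\subseteq(2^{-j},2^{1-j})$, and $2\rho_l<2^{-l-3}$. Fix $\varphi\in\D((-\frac14,\frac14))$ with $\varphi=1$ on $[-\frac18,\frac18]$ and put $\varphi_{j,l}(t)=\varphi(2^l(t-p_{j,l}))$, so that $\varphi_{j,l}\in\D(I_{j,l})$.

\begin{proof}[Proof of Theorem \ref{independent}]
$(i)$ We take the disjoint sets
\[
W_-=\bigcup_{j,l}(p_{j,l}-\rho_l,p_{j,l}),\qquad W_+=\bigcup_{j,l}(q_{j,l},q_{j,l}+\rho_l).
\]
Let $n\geq1$. Choose $\chi\in\D((2^{-n-1},n+1))$ equal to $1$ near $[2^{-n},n]$, and $\psi\in\D((-n-1,n+1))$ equal to $1$ near $[-n,n]\cup\supp\chi$. Let $f$ range over a bounded subset of $Z_{n+1}$. Taking primitives, we may write $\psi f_\pm=g_\pm^{(M)}$, where $M$ is fixed and $g_\pm$ range over a bounded subset of $C(\R)$. The triple
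\[
\Big(\psi f_-,\ \chi f_0+(1-\chi)\big(1_{W_-}g_-+1_{W_+}g_+\big)^{(M)},\ \psi f_+\Big)
\]
satisfies \eqref{matching}, ranges over a bounded subset of $\D'_P(X)$, and equals $f$ in $Z_n$. Hence $(Z_n)_n$ satisfies (P$\Omega$), with $m=n+1$ and $B=\{0\}$.

Assume that $\E_P(X)$ satisfies ($\Omega$). Then there is $m\geq1$ such that, with $j=m+1$ and suitable $C,s>0$, the following holds: for every $f\in\E_P(X)$ with $\|f\|_m\geq1$ there is $h\in\E_P(X)$ with
\begin{equation}\label{omega-plane}
\|f-h\|_1\leq\tfrac14,\qquad\|h\|_j\leq C\|f\|_m^{1+s}.
\end{equation}
Let $l\geq j+2$ and write $p=p_{j,l}$, $q=q_{j,l}$. Choose $\theta\in\E(\R)$ with $\theta=0$ on $(-\infty,p]$ and $\theta=1$ on $[q,\infty)$. Then $f=(0,\theta\varphi_{j,l},\varphi_{j,l})$ satisfies \eqref{matching}. Its middle component vanishes on $[2^{-m},m]$, so $1\leq\|f\|_m\leq C2^{lm}$. Let $h$ be as in \eqref{omega-plane}. By \eqref{matching} and continuity,
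\[
|h_0(p)|=|h_-(p)|\leq\tfrac14,\qquad|h_0(q)|=|h_+(q)|\geq\tfrac34 .
\]
Thus $\frac12\leq\rho_l\|h\|_j\leq C2^{-l^2+lm(1+s)}$, which is false for large $l$.

$(ii)$ Now let $W_-$ and $W_+$ be the complements in $(0,\infty)$ of the closures of $\{p_{j,l}\}_{j,l}$ and $\{q_{j,l}\}_{j,l}$, respectively. Both sets are dense in $(0,\infty)$. By \eqref{matching} and continuity, $\E_P(X)\cong\E(\R)$, and this space satisfies ($\Omega$).

Assume that $(Z_n)_n$ satisfies (P$\Omega$). Choose $m$ for $n=1$, set $j=m+1$, and choose $B\in\mathscr B(Z_1)$ for $k=j$. There is $N\in\N$ such that all components of elements of $B$ have order less than $N$. For $l\geq j+2$, again with $p=p_{j,l}$ and $q=q_{j,l}$, consider
\[
f^l=\rho_l^{-1}\big(0,\ \delta_p^{(N)},\ \delta_p^{(N)}-\delta_q^{(N)}\big)\in\D'_P(X).
\]
Since $p<2^{-m}$ and $q-p=\rho_l$, the sequence $(f^l)_l$ is bounded in $Z_m$. By (P$\Omega$) with $\varepsilon=\frac12$, there is a bounded sequence $(h^l)_l$ in $Z_j$ such that $f^l-h^l\in B$. In $I_{j,l}$, the distribution $u_l=h^l_0-h^l_-$ is supported in $\{p\}$, the distribution $v_l=h^l_+-h^l_0$ is supported in $\{q\}$, and $u_l+v_l-f^l_+$ has order less than $N$. Hence $u_l-\rho_l^{-1}\delta_p^{(N)}$ is a linear combination of $\delta_p,\ldots,\delta_p^{(N-1)}$ in $I_{j,l}$, and
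\[
\big|\langle u_l,(t-p)^N\varphi_{j,l}\rangle\big|=N!\,2^{l^2}.
\]
As $(u_l)_l$ is bounded in $\D'([2^{-j},j])$, the left-hand side is at most $C2^{lL}$ with $C$ and $L$ independent of $l$. This is a contradiction.
\end{proof}

\section{The conditions ($\Omega$) and (P$\Omega$) on convex sets}\label{sect-convex}

\subsection{Invertibility in a direction}
H\"ormander described $\mu$-convexity for singular supports of convex sets by means of the behavior of $\widehat\mu$ at distance $O(\log|\xi|)$ from real points $\xi$; see \cite{H63} and \cite[Proposition 16.5.14]{H2}. It was suggested in \cite{DK} to apply this description to $\mu\otimes\delta$. The difficulty is that the additional frequency variable brings all larger distances into play. Condition \eqref{direction} covers all these distances, and so it passes from $\mu$ to $\mu\otimes\delta$ at once. The essential step is to prove that it is necessary for surjectivity. Lower bounds in normal directions are familiar from convolution equations for holomorphic functions on convex domains, cf.\ \cite{Krivosheev}.

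The first lemma follows the classical pattern of \cite{H62,H63}.

\begin{lemma}\label{sufficient}
Let $\nu\in\E'(\R^d)$ be invertible in the direction $\eta$, let $v\in\E'(\R^d)$, and let $a\in\R$. If $\singsupp\nu\ast v\subseteq\{x\cdot\eta\leq a+H_\nu(\eta)\}$, then $\singsupp v\subseteq\{x\cdot\eta\leq a\}$.
\end{lemma}

\begin{proof}
We recall a division estimate from \cite{H62}. Let $Q,G$ be entire, $|\zeta-\zeta'|\leq r$, and $G(\zeta')\neq0$. If $M_1$ and $M_2$ are the maxima of $|QG|$ and $|G|$ on $\overline B(\zeta,4r)$, then
\begin{equation}\label{division}
|Q(\zeta)|\leq M_1M_2|G(\zeta')|^{-2}.
\end{equation}
Indeed, consider the circle with center $\zeta'$ and radius $3r$ in a complex line through $\zeta$ and $\zeta'$. On it, $\log|Q|\leq\log(M_1/M_2)+\log(M_2/|G|)$. The last term is non-negative and has mean value at most $\log(M_2/|G(\zeta')|)$. Since the Poisson kernel at $\zeta$ is at most $2$, \eqref{division} follows.

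Put $H=H_\nu(\eta)$ and let $\beta>0$. Write $\nu\ast v=u+w$ with $w\in\D(\R^d)$ and $\supp u\subseteq\{x\cdot\eta\leq a+H+\beta\}$. Let $\nu$ and $u$ have order at most $N$ and support in $B(0,R)$. Choose $\varepsilon\in(0,\frac14)$ with $(8R+2)\varepsilon\leq\beta$. For large $A$ and $\xi\in\R^d$ set
\[
t=A\log(3+|\xi|^2),\qquad\zeta=\xi+it\eta .
\]
On $\overline B(\zeta,4\varepsilon t)$ we have
\[
|\widehat\nu|\leq C_A(1+|\xi|)^Ne^{t(H+4R\varepsilon)},\qquad
|\widehat\nu\,\widehat v|\leq C_A(1+|\xi|)^Ne^{t(a+H+\beta+4R\varepsilon)},
\]
because $\widehat w$ decreases on these balls faster than any power of $|\xi|$. By \eqref{direction} and \eqref{division},
\[
|\widehat v(\zeta)|\leq C_A(1+|\xi|)^{2N}e^{t(a+2\beta)} .
\]
In the Fourier inversion formula we shift the integration to the cycle $\Gamma_A$ parametrized by $\xi\mapsto\zeta$, as in the proof of \cite[Theorem 7.3.8]{H1}. This gives
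\[
v(x)=(2\pi)^{-d}\int_{\Gamma_A}e^{ix\cdot\zeta}\,\widehat v(\zeta)\,d\zeta
\]
in the sense of distributions. For $x\cdot\eta>a+3\beta$ the integrand is $O((1+|\xi|)^{2N-2A\beta})$, and the Jacobian of the parametrization is bounded. Since $A$ can be taken arbitrarily large, $v$ is smooth in this half-space. Now let $\beta\to0$.
\end{proof}

The second lemma derives \eqref{direction} from an estimate for test functions of small support.

\begin{lemma}\label{necessary}
Let $0\neq\nu\in\E'(\R^d)$ and let $\eta$ be a unit vector. Suppose that for every $\gamma>0$ there are $r,C>0$ and $N\in\N$ such that for all $v\in\D(B(0,r))$
\begin{equation}\label{local}
|v(0)|\leq C\sup\{|(\nu\ast v)^{(\alpha)}(x)|\,|\,x\cdot\eta\geq H_\nu(\eta)-\gamma,\ |\alpha|\leq N\}.
\end{equation}
Then $\nu$ is invertible in the direction $\eta$.
\end{lemma}

\begin{proof}
We prove \eqref{direction} with $z\in\R^d$. This statement and the hypothesis are invariant under translations of $\nu$, so we may assume that $H_\nu(\eta)=0$. Let $N_0$ be the order of $\nu$. There is $C_0\geq1$ such that
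\begin{equation}\label{PW}
|\widehat\nu(\zeta)|\leq C_0(1+|\zeta|)^{N_0},\qquad\operatorname{Im}\zeta\in[0,\infty)\eta .
\end{equation}
Fix $\varepsilon\in(0,1)$. Suppose that $\xi\in\R^d$ and $t>0$ satisfy
\begin{equation}\label{small}
|\widehat\nu(\xi+\theta+it\eta)|<e^{-\varepsilon t},\qquad\theta\in\R^d,\ |\theta|\leq\varepsilon t .
\end{equation}
We have to show that $t<A\log(2+|\xi|)$ with $A$ independent of $\xi$ and $t$. All constants below depend only on $\nu$, $\eta$ and $\varepsilon$. Put $\Lambda=2+|\xi|+t$.

We first carry \eqref{small} towards the real space. For $\theta\in\R^d$ with $|\theta|\leq\varepsilon t/2$, consider the subharmonic function
\[
p(\sigma+i\tau)=\log|\widehat\nu(\xi+\theta+(\sigma+i\tau)\eta)|-\log\big(C_0(2\Lambda)^{N_0}\big)
\]
on the rectangle $|\sigma|\leq\varepsilon t/2$, $0\leq\tau\leq t$. By \eqref{PW}, $p\leq0$, and by \eqref{small}, $p\leq-\varepsilon t$ on the upper side. The maximum principle yields
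\[
p(\sigma+i\tau)\leq-\varepsilon t\cos\Big(\frac{\pi\sigma}{\varepsilon t}\Big)\frac{\sinh(\pi\tau/(\varepsilon t))}{\sinh(\pi/\varepsilon)} .
\]
Set $\gamma=\pi/(2\sinh(\pi/\varepsilon))$. Taking $\sigma=0$ and using $\sinh y\geq y$ for $y\geq0$, we obtain
\begin{equation}\label{low}
|\widehat\nu(\xi+\theta+i\tau\eta)|\leq C\Lambda^{N_0}e^{-2\gamma\tau},\qquad|\theta|\leq\varepsilon t/2,\quad0\leq\tau\leq t .
\end{equation}

Next we test \eqref{local} on a Gaussian wave packet. Let $r$ and $N$ correspond to this $\gamma$, and put $N_1=N+N_0$. Choose $\kappa\in(0,1)$ with $256\gamma\kappa^2\leq\varepsilon^2r$, and set
\[
\tau=\kappa t,\qquad\lambda=4\tau/r,\qquad G(x)=e^{ix\cdot(\xi+i\tau\eta)-\lambda|x|^2}.
\]
With $\zeta_\theta=\xi+\theta+i\tau\eta$ we have
\[
(\nu\ast G)^{(\alpha)}(x)=(4\pi\lambda)^{-d/2}\int_{\R^d}(i\zeta_\theta)^\alpha\,\widehat\nu(\zeta_\theta)\,e^{ix\cdot\zeta_\theta}e^{-|\theta|^2/(4\lambda)}\,d\theta .
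\]
Let $x\cdot\eta\geq-\gamma$ and $|\alpha|\leq N$. Then $|e^{ix\cdot\zeta_\theta}|\leq e^{\gamma\tau}$. For $|\theta|\leq\varepsilon t/2$ we use \eqref{low}. For $|\theta|>\varepsilon t/2$ we use \eqref{PW} and
\[
\frac{|\theta|^2}{8\lambda}\geq\frac{\varepsilon^2r\tau}{128\kappa^2}\geq2\gamma\tau .
\]
Since $\lambda\leq C\Lambda$, the two cases together give
\begin{equation}\label{packet}
\begin{aligned}
|(\nu\ast G)^{(\alpha)}(x)|&\leq Ce^{-\gamma\tau}\lambda^{-d/2}\int_{\R^d}(\Lambda+|\theta|)^{N_1}e^{-|\theta|^2/(8\lambda)}\,d\theta\\
&\leq C\Lambda^{N_1}e^{-\gamma\tau}.
\end{aligned}
\end{equation}
Choose $\chi\in\D(B(0,r))$ with $\chi=1$ on $B(0,r/2)$. For $|y|\geq r/2$ we have $|G(y)|\leq e^{\tau|y|-2\tau|y|}\leq e^{-\tau r/2}$. Hence, on the compact set $\supp\nu+\overline B(0,r)$,
\begin{equation}\label{cutoff}
|(\nu\ast((1-\chi)G))^{(\alpha)}|\leq C\Lambda^{N_1}e^{-\tau r/2},\qquad|\alpha|\leq N .
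\end{equation}
This compact set contains the support of $\nu\ast(\chi G)$. We apply \eqref{local} to $v=\chi G$ and conclude from \eqref{packet} and \eqref{cutoff} that
\[
1\leq C\Lambda^{N_1}e^{-ct},\qquad c=\kappa\min\{\gamma,r/2\}.
\]
As $\Lambda\leq(2+|\xi|)(1+t)$, it follows that $e^{ct/2}\leq C(2+|\xi|)^{N_1}$. This is the required bound for $t$.
\end{proof}

\subsection{Invertible convolution operators}
We now combine the two lemmas with the geometry of the pair $(X,X_\mu)$.

\begin{proposition}\label{criterion}
Let $\mu$ be invertible and let $X$ be open and convex. Then statements $(iii)$ and $(iv)$ of Theorem \ref{convex} are equivalent.
\end{proposition}

\begin{proof}
Put $\nu=\check\mu$, $S=\supp\nu$, and $Y=X_\mu=\{y\,|\,y+S\subseteq X\}$. Since $\widehat\nu(\zeta)=\widehat\mu(-\zeta)$, statement $(iv)$ says that $\nu$ is invertible in the direction of the \emph{outer} unit normal at each regular point of $\partial Y$.

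Let $y_0\in\partial Y$ be regular with outer unit normal $\eta$. Suppose that $s_0\in S$ and $y_0+s_0\notin X$. Then $y_0+s_0\in\partial X$. If $\eta'$ is an outer unit normal of $X$ at this point, then $(y+s)\cdot\eta'\leq(y_0+s_0)\cdot\eta'$ for all $y\in\overline Y$ and $s\in S$. Taking $s=s_0$ we find $\eta'=\eta$, and taking $y=y_0$ we find $s_0\cdot\eta=H_\nu(\eta)$. Since $y_0\notin Y$, at least one such $s_0$ exists. We have shown that
\begin{equation}\label{geom1}
y_0+s\in X\qquad\text{for all }s\in S\text{ with }s\cdot\eta<H_\nu(\eta),
\end{equation}
and
\begin{equation}\label{geom2}
\sup_{x\in X}x\cdot\eta=y_0\cdot\eta+H_\nu(\eta).
\end{equation}

$(iii)\Rightarrow(iv)$ Let $y_0$ and $\eta$ be as above. We verify the hypothesis of Lemma \ref{necessary}. Let $\gamma>0$ and $S'=\{s\in S\,|\,s\cdot\eta\leq H_\nu(\eta)-\gamma/2\}$. By \eqref{geom1} there is $\rho\in(0,\gamma/2)$ such that the (possibly empty) compact set $K_1=S'+\overline B(y_0,\rho)$ lies in $X$. Choose a compact set $K_2\subseteq Y$ corresponding to $K_1$ both for supports and for singular supports. As $y_0\in\partial Y$, there is a closed ball
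\[
B=\overline B(x_0,r)\subseteq(Y\cap B(y_0,\rho))\setminus K_2 .
\]
Consider the Fr\'echet space of all continuous functions $v$ on $\R^d$ with support in $B$ for which $\nu\ast v$ is smooth outside $K_1$. Its topology is given by $\sup|v|$ and the seminorms of $\nu\ast v$ in $\E(\R^d\setminus K_1)$. Every such $v$ is smooth, since $\singsupp v\subseteq B\cap K_2=\emptyset$. By the closed graph theorem there are $C$ and $N$ such that
\[
\|v\|_{C^1}\leq C(\sup|v|+q(v)),\qquad v\in\D(B),
\]
where $q(v)=\sup\{|(\nu\ast v)^{(\alpha)}(x)|\,|\,x\notin K_1,\ |\alpha|\leq N\}$.

We claim that even $\sup|v|\leq Cq(v)$ for $v\in\D(B)$. Otherwise there are $v_j\in\D(B)$ with $\sup|v_j|=1$ and $q(v_j)\to0$. By the last estimate and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to some $v\neq0$ with $\supp\nu\ast v\subseteq K_1$. Then $\supp v\subseteq B\cap K_2=\emptyset$, which is absurd.

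Finally, if $v\in\D(B)$, then every point $x$ of $\supp(\nu\ast v)\setminus K_1$ lies in $B+(S\setminus S')$ and so satisfies $(x-x_0)\cdot\eta\geq H_\nu(\eta)-\gamma$. After a translation by $x_0$, the claim therefore gives \eqref{local}.

$(iv)\Rightarrow(iii)$ We have to show that $(X,Y)$ is $\mu$-convex for singular supports. Let $K_1\subseteq X$ be compact and choose $\rho>0$ with $K_1+\overline B(0,\rho)\subseteq X$. Let $v\in\E'(Y)$ and $\singsupp\nu\ast v\subseteq K_1$. Since $\mu$ is invertible, $\singsupp v$ lies in a compact set $L\subseteq\R^d$ that depends only on $K_1$. If $y_0\in\partial Y$ is regular with outer unit normal $\eta$, then \eqref{geom2} and Lemma \ref{sufficient} give
\[
\singsupp v\subseteq\{x\cdot\eta\leq y_0\cdot\eta-\rho\}.
\]
In particular, $\singsupp v$ does not meet $B(y_0,\rho)$. The regular points are dense in $\partial Y$, because convex functions are differentiable almost everywhere. Hence $\singsupp v$ is contained in $\{x\in L\,|\,B(x,\rho)\subseteq Y\}$, which is a compact subset of $Y$.
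\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
The map $S_\mu:\E(X)\to\E(X_\mu)$ is surjective. Hence Theorem \ref{main} gives $(i)\Leftrightarrow(ii)$ and $(i)\Rightarrow(iii)$, and Proposition \ref{criterion} gives $(iii)\Rightarrow(iv)$.

Assume $(iv)$. We have $(X\times\R)_{\mu\otimes\delta}=X_\mu\times\R$. The inner unit normals at the regular boundary points of this set are the vectors $(\eta,0)$ with $\eta$ as in $(iv)$. Moreover,
\[
\widehat{\mu\otimes\delta}(\zeta,\zeta_{d+1})=\widehat\mu(\zeta),\qquad H_{\mu\otimes\delta}(\eta,0)=H_\mu(\eta).
\]
Since $|(\xi,\xi_{d+1})|\geq|\xi|$, it follows from the definitions that $\mu\otimes\delta$ is invertible, and that it is invertible in each of these directions $(\eta,0)$. By Proposition \ref{criterion} in $\R^{d+1}$, the map $S_{\mu\otimes\delta}:\D'(X\times\R)\to\D'(X_\mu\times\R)$ is surjective. Theorem \ref{main}$(ii)$ now yields $(i)$.
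\end{proof}

Let $\operatorname{ch}$ denote the convex hull. If $X=B(0,1)-\operatorname{ch}\supp\mu$, then $X_\mu=B(0,1)$, so every unit vector occurs in Theorem \ref{convex}$(iv)$. This identifies the invertible distributions for which the conclusion of \cite[Theorem 4.9]{DK} is true.

\begin{corollary}\label{all}
For invertible $\mu\in\E'(\R^d)$ the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\E_\mu(X,X_\mu)$ satisfies ($\Omega$) and $\D'_\mu(X,X_\mu)$ satisfies (P$\Omega$) for every open convex set $X$.
\item[$(ii)$] $\E_\mu(X,X_\mu)$ satisfies ($\Omega$) for $X=B(0,1)-\operatorname{ch}\supp\mu$.
\item[$(iii)$] $\mu$ is invertible in every direction.
\end{itemize}
\end{corollary}

\begin{example}\label{examples}
$(i)$ Suppose that $\operatorname{ch}\supp\mu$ is a polytope whose vertices are isolated points of $\supp\mu$, while $\mu$ is arbitrary otherwise. For a dense set of unit vectors $\eta$ we can write $\mu=P(D)\delta_a+w$, where $a$ is a vertex, $P\neq0$, and $\supp w\subseteq\{x\cdot\eta<a\cdot\eta\}$. The first term satisfies \eqref{direction}, since the maximum of $|P|$ over a ball of radius $1$ has a positive lower bound independent of the center. For small $\varepsilon$ and large $A$, the contribution of $\widehat w$ is negligible by the Paley--Wiener estimate. So $\mu$ is invertible in these directions. It is immediate from \eqref{direction} that the set of such directions is closed, and that invertibility in one direction implies invertibility. Hence $\mu$ satisfies the conditions of Corollary \ref{all}.

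$(ii)$ Let $d\geq2$ and let $\mu$ be invertible and rotation invariant with $\supp\mu\neq\{0\}$. The area element of a sphere centered at $0$ is an example. Then $H_\mu(\eta)=R|\eta|$ for some $R>0$, and $\widehat\mu(\zeta)=\widehat\mu(\sqrt{\zeta\cdot\zeta},0,\ldots,0)$. Let $\eta$ be a unit vector, $\xi\perp\eta$, $t=A\log(2+|\xi|)$, and $|z|\leq\varepsilon t$. For $\zeta=\xi+it\eta+z$ and $|\xi|\to\infty$ we have
\[
\sqrt{\zeta\cdot\zeta}=|\xi|+z\cdot\xi/|\xi|+o(1),
\]
and therefore $|\widehat\mu(\zeta)|\leq C(1+|\xi|)^Ne^{R\varepsilon t}$. For small $\varepsilon$ and large $A$ this contradicts \eqref{direction}. So $\mu$ is invertible in no direction, and ($\Omega$) and (P$\Omega$) fail for every open convex set $X\neq\R^d$.
\end{example}

\subsection{Non-invertible convolution operators}
If $\mu$ is not invertible, then $S_\mu$ is never surjective, but Theorem \ref{main}$(i)$ still applies on convex sets. Both alternatives occur, already on the real line. In particular, invertibility cannot be dropped from \cite[Corollary 8.5]{BD} and \cite[Theorem 4.6]{DK}, which assert (P$\Omega$) and ($\Omega$) for $X=\R^d$.

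\begin{proposition}\label{noninv}
There are non-zero $\mu_0,\mu\in\D(\R)$ such that $\E_{\mu_0}(\R,\R)$ satisfies ($\Omega$) and $\D'_{\mu_0}(\R,\R)$ satisfies (P$\Omega$), while both conditions fail for $\mu$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}$(i)$ it is enough to consider ($\Omega$). For $j\geq1$ put $R_j=2^{2^j}$ and $\xi_j=R_j^3$, and define
\[
T(z)=\prod_{l\geq1}\Big(1-\frac{z^2}{l^4}\Big)=\frac{\sin(\pi\sqrt z)\sinh(\pi\sqrt z)}{\pi^2z},\qquad
Q(z)=\prod_{j\geq1}\Big(1-\frac z{\xi_j}\Big)^{R_j}.
\]
We have $|T(z)|\geq ce^{\sqrt{|z|}}$ on the line $\operatorname{Im}z=1$. From $\log(1+y)\leq Cy^{2/5}$ we get $\log|Q(z)|\leq C|z|^{2/5}$. Hence $\sin(\pi z)/T(z)$ and $Q(z)\sin(\pi z)/T(z)$ are entire functions of exponential type that decrease rapidly on this line. By the Paley--Wiener theorem they are the Fourier transforms of test functions $\mu_0$ and $\mu$.

By Theorem \ref{approx}, $\E_{\mu_0}(\R,\R)$ is the closed span of the functions $e^{inx}$, where $n\in\Z$ and $|n|$ is not a positive square. Fourier expansion shows that this space is isomorphic to the space of rapidly decreasing sequences, which satisfies ($\Omega$).

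Assume that $\E_\mu(\R,\R)$ satisfies ($\Omega$). For the neighborhood of $0$ given by the supremum over $[-5,5]$, we may take as $V$ the unit ball of the norm of $C^m[-m,m]$ for some $m\geq5$. Set $k=640m+5$. We write $R=R_j$, $\xi=\xi_j$, and let $j\to\infty$. Choose $\omega\in\frac12+\Z$ with $R/(20m)\leq\omega\leq R/(10m)$. Let $p$ be the Taylor polynomial of $e^{i\omega x}$ at $0$ of degree $R-1$. Then
\begin{equation}\label{taylor}
|p(x)-e^{i\omega x}|\leq2(e/5)^R,\qquad x\in\C,\ |x|\leq2m .
\end{equation}
The function $f(x)=e^{i\xi x}p(x)$ belongs to $\E_\mu(\R,\R)$, and $\|f\|_{C^m[-m,m]}\leq e^{o(R)}$ by \eqref{taylor} and Cauchy's inequalities.

We construct two measures $u$ and $w$ that act in the same way on $\E_\mu(\R,\R)$. Let $\sinc z=(\sin z)/z$, $L=\lfloor\omega/4\rfloor$, and
\[
F(z)=\sin(\pi z)\prod_{l\neq j}\Big(\cos\frac{\pi z}{2\xi_l}\Big)^{R_l},\qquad
\widehat u(\xi+z)=F(\xi+z)\Big(\sinc\frac{z-\omega}L\Big)^L .
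\]
This defines a measure $u$ of total variation at most $1$ with support in $[-5,5]$. At the half-integer $\xi+\omega$, the $l$-th cosine has modulus at least $1/(2\xi_l)$ if $l<j$, and at least $\exp(-C\xi^2/\xi_l^2)$ if $l>j$. Since
\[
\sum_{l<j}R_l\log(2\xi_l)=o(R),\qquad\sum_{l>j}R_l\xi^2/\xi_l^2=O(1),
\]
we get $|\widehat u(\xi+\omega)|\geq e^{-o(R)}$. By \eqref{taylor}, the number $\beta=|(u\ast f)(0)|$ also satisfies $\beta\geq e^{-o(R)}$.

Next, put $\Psi(z)=\sinc^2(8z/\omega)$ and
\[
\Phi=\sum_{n=R}^{2R}\binom{2R}n\Psi^n(1-\Psi)^{2R-n},\qquad\widehat w(\xi+z)=\widehat u(\xi+z)\Phi(z).
\]
As $32R/\omega\leq640m$, the support of $w$ lies in $[-k,k]$. On $\R$ we have $0\leq\Phi\leq\min\{1,(4\Psi)^R\}$. Thus, for real $z$, $\Phi(z)\leq4^{-R}$ if $|z|\geq\omega/2$, while $|\widehat u(\xi+z)|\leq2^{-L}$ if $|z|\leq\omega/2$. Consequently, for some $c>0$ and all large $j$,
\[
\sup|w|\leq\|\widehat w\|_{L^1}\leq\omega2^{-L}+\pi L4^{-R}\leq e^{-cR}.
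\]
The function $1-\Phi$ is divisible by $(1-\Psi)^R$, hence by $z^R$. It follows that $(\widehat u-\widehat w)/\widehat\mu$ is entire. So $u\ast h=w\ast h$ for all exponential polynomials $h\in\E_\mu(\R,\R)$, and by Theorem \ref{approx} for all $h\in\E_\mu(\R,\R)$.

Condition ($\Omega$) provides $h\in\E_\mu(\R,\R)$ with $|f-h|\leq\beta/2$ on $[-5,5]$ and $|h|\leq e^{o(R)}$ on $[-k,k]$. Then
\[
e^{-o(R)}\leq\beta/2\leq|(u\ast h)(0)|=|(w\ast h)(0)|\leq e^{-cR+o(R)},
\]
which is impossible for large $j$.
\end{proof}

For invertible $\mu$, the $\mu$-Runge property is the same as $\mu$-convexity for supports, by Lemmas \ref{surj} and \ref{runge} and Subsection \ref{sub-conv}. Our results leave two questions about the non-invertible case unanswered.

\begin{problem}
Let $\mu\in\E'(\R^d)$ be non-invertible.
\begin{itemize}
\item[$(i)$] Does Theorem \ref{main}$(i)$ hold for all pairs that are $\mu$-convex for supports?
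\item[$(ii)$] Which condition on the zeros of $\widehat\mu$ characterizes ($\Omega$) for $\E_\mu(\R^d,\R^d)$?
\end{itemize}
\end{problem}

\begin{thebibliography}{99}

\bibitem{BD} J.~Bonet, P.~Doma\'nski, \emph{Parameter dependence of solutions of differential equations on spaces of distributions and the splitting of short exact sequences}, J. Funct. Anal. \textbf{230} (2006), 329--381.

\bibitem{CK} T.~Cia\'s, T.~Kalmes, \emph{From zero solutions with partially bounded supports to solvability and Runge approximation for partial differential equations}, arXiv:2607.19272.

\bibitem{DK} A.~Debrouwere, T.~Kalmes, \emph{Linear topological invariants for kernels of convolution and differential operators}, arXiv:2204.11733.

\bibitem{DK2} A.~Debrouwere, T.~Kalmes, \emph{Linear topological invariants for kernels of differential operators by shifted fundamental solutions}, arXiv:2301.02617.

\bibitem{H62} L.~H\"ormander, \emph{On the range of convolution operators}, Ann. of Math. \textbf{76} (1962), 148--170.

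\bibitem{H63} L.~H\"ormander, \emph{Supports and singular supports of convolutions}, Acta Math. \textbf{110} (1963), 279--302.

\bibitem{H68} L.~H\"ormander, \emph{Convolution equations in convex domains}, Invent. Math. \textbf{4} (1968), 306--317.

\bibitem{H1} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{H2} L.~H\"ormander, \emph{The analysis of linear partial differential operators II}, Springer, Berlin, 1983.

\bibitem{Kalmes} T.~Kalmes, \emph{The augmented operator of a surjective partial differential operator with constant coefficients need not be surjective}, Bull. Lond. Math. Soc. \textbf{44} (2012), 610--614.

\bibitem{Krivosheev} A.~S.~Krivosheev, \emph{A criterion for the solvability of nonhomogeneous convolution equations in convex domains of $\C^n$}, Math. USSR-Izv. \textbf{36} (1991), 497--517.

\bibitem{Malgrange} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, London, 1966.

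\bibitem{MTV} R.~Meise, B.~A.~Taylor, D.~Vogt, \emph{Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse}, Ann. Inst. Fourier \textbf{40} (1990), 619--655.

\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.

\bibitem{Petzsche} H.-J.~Petzsche, \emph{Some results of Mittag-Leffler-type for vector valued functions and spaces of class A}, in: Functional analysis: surveys and recent results II, North-Holland, Amsterdam, 1980, 183--204.

\bibitem{Rychkov} V.~S.~Rychkov, \emph{Littlewood--Paley theory and function spaces with $A_p^{\mathrm{loc}}$ weights}, Math. Nachr. \textbf{224} (2001), 145--180.

\bibitem{Vogt83} D.~Vogt, \emph{On the solvability of $P(D)f=g$ for vector valued functions}, RIMS K\^oky\^uroku \textbf{508} (1983), 168--181.

\bibitem{Vogt87} D.~Vogt, \emph{On the functors $\operatorname{Ext}^1(E,F)$ for Fr\'echet spaces}, Studia Math. \textbf{85} (1987), 163--197.

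\bibitem{W} J.~Wengenroth, \emph{Derived functors in functional analysis}, Lecture Notes in Math. 1810, Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
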